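\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*\NN{\mathbb{N}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\al{\alpha}
\newcommand*\be{\beta}
\newcommand*\ga{\gamma}
\newcommand*\te{\theta}
\newcommand*\va{\varphi}
\newcommand*\ve{\varepsilon}
\newcommand*\la{\lambda}
\newcommand*\cP{\mathcal{P}}
\newcommand*\cS{\mathcal{S}}
\newcommand*\cD{\mathcal{D}}
\newcommand*\cK{\mathcal{K}}
\newcommand*\cL{\mathcal{L}}
\newcommand*\one{\mathbf{1}}
\newcommand*\ip[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Solid hulls for Jacobi expansions]{Solid hulls and the optimal form of Hardy's inequality for Jacobi trigonometric expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

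\begin{document}

\begin{abstract}
We determine exactly which sequences are majorized by the Jacobi trigonometric polynomial coefficients of an element of $H^p((0,\pi)^d,\mu_{\al,\be})$. This is done for all $d\geq1$, $\al,\be\in(-1,\infty)^d$ and $0<p\le 1$, and also for $L^p$ with $p>1$ below a critical exponent, at which the description breaks down. The result contains every estimate for the moduli of the coefficients, in particular Plewa's sharp Hardy's inequality. For $p=1$ we also treat the Jacobi functions, where the analogous description holds unless $d\ge2$ and the type parameters lie in an explicit exceptional set. In the two symmetrized settings we find all weights admissible in Hardy's inequality on $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP_n^{\al,\be}$, $n\in\NN^d$, be the Jacobi trigonometric polynomials, orthonormal in $L^2((0,\pi)^d,\mu_{\al,\be})$, where $\al,\be\in(-1,\infty)^d$. Put
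\begin{equation}\label{gamma}
\ga_i=\max(\al_i,\be_i,-1/2)+1/2,\qquad \kappa(n)=\prod_{i=1}^d(n_i+1)^{\ga_i},
\end{equation}
so that $\|\cP_n^{\al,\be}\|_\infty\simeq\kappa(n)$. The main theorem of Plewa \cite{P1} is Hardy's inequality
\begin{equation}\label{Hardy}
\sum_{n\in\NN^d}\frac{|\ip{f}{\cP_n^{\al,\be}}|}{(|n|+1)^E}\lesssim\|f\|_{H^1((0,\pi)^d,\,\mu_{\al,\be})},\qquad E=d+\ga_1+\ldots+\ga_d,
\end{equation}
together with the fact that $E$ cannot be decreased. That paper also covers the Jacobi functions and the two symmetrized systems.

The model for \eqref{Hardy} is the inequality of Hardy and Littlewood for Fourier coefficients. Kanjin and Sato \cite{KS1,KS2} proved Paley's and Hardy's inequalities for the one-dimensional Jacobi functions. Plewa \cite{P2} later found the sharp power weights for $q$-th powers of the coefficients on $H^p$, $0<p\le1$, $p\le q\le2$. That work is confined to Lebesgue measure, so it includes the Jacobi functions but not the polynomials. For Jacobi expansions of exponential type on the circle, Xue, Shi and Li \cite{XSL} studied multipliers from $H^p$ to $\ell^q$, and Shi and Li \cite{SL} showed that Fefferman's condition is sufficient when $p=q=1$.

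More is known in classical Fourier analysis. The multipliers from $H^1$ to $\ell^1$ were characterized by Fefferman; see Sledd and Stegenga \cite{SS}, and Tang \cite{Tang} for a recent extension. For $p<1$, multipliers were studied by Duren and Shields \cite{DS}, and Jevti\'c and Pavlovi\'c \cite{JP} found the \emph{solid hull} of $H^p$ of the disc. This is the set of all sequences majorized by the moduli of the coefficients of some element of the space. To know the solid hull is to know all inequalities of type \eqref{Hardy} at once.

Our main result, Theorem \ref{main}, determines the solid hull in the Jacobi polynomial setting, in every dimension and for all type parameters. It covers $H^p$ for $0<p\le 1$, and $H^p=L^p$ for $1<p<p_0=\min_i(1+2\ga_i)/(1+\ga_i)$. For example, let $d=1$, $\ga>0$ and $0<p<p_0$. Then a sequence $(c_k)$ is majorized by the coefficients of some $f\in H^p$ if and only if
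\[
\sum_{j\geq0}2^{j(1+2\ga)(p-1)}\max_{2^j\le k<2^{j+1}}\big(k^{-\ga}|c_k|\big)^p<\infty .
\]
For $p=1$ this says in particular that the averages over dyadic blocks implicit in \eqref{Hardy} can be replaced by maxima. Lacunary series show that this is false when $\ga=0$. In higher dimensions the hull of $H^1$ has a dyadic structure in the variables with $\ga_i>0$ and a Fefferman type structure in the others. The hulls for $p<1$ and for $p>1$ are built on dyadic shells and on dyadic boxes, respectively.

As a consequence we characterize all weights in Hardy's inequality, for every power $0<q<\infty$ (Theorem \ref{weights}). The hull of $L^1$ is found in Theorem \ref{L1}. For the Jacobi functions the expected description of the hull of $H^1$ is correct if and only if $d=1$ or no pair $(\al_i,\be_i)$ lies in $\{1/2,5/2,9/2,\ldots\}^2$ (Theorem \ref{functions}). Theorem \ref{symm} gives all weights in the symmetrized settings. For the symmetrized polynomials the answer differs from the non-symmetrized one, although the sharp exponents in \cite{P1} agree.

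We do not determine the hull of $L^p$ for $p>1$ with $p_0\le p<2$; we only show that our description fails there. For cosine series this is the classical problem of the size of Fourier coefficients in $L^p$, $1<p<2$. In the symmetrized settings we obtain the weights but do not describe the hull.

The upper estimates come from a local Bessel inequality, which adapts the approach of \cite{SS}. For the converse we construct atoms whose coefficients have the same signs at all scales. Their supports are controlled by the finite speed of propagation, a standard tool in \cite{CKP,DKKP}. For $q<1=p$ we use the Wolff potential method for trees, cf.\ \cite{ARS,COV}.

Section \ref{S2} contains the definitions and two lemmas on sequences. The polynomials are treated in Section \ref{S3}, the functions in Section \ref{S4}, and the symmetrized systems in Section \ref{S5}. The propagation property is proved in the Appendix.

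\subsection*{Notation}
We write $\NN=\{0,1,\ldots\}$, $|n|=n_1+\ldots+n_d$, $|n|_\infty=\max_in_i$, and $\ell(k)=\lfloor\log_2\max(k,1)\rfloor$. Sequences $c,v,w$ are indexed by $\NN^d\setminus\{0\}$, since the single coefficient with $n=0$ plays no role. We put $v(\Omega)=\sum_{n\in\Omega}v_n$. Implicit constants may depend on $d$, $p$, $q$ and the parameters of the system, but not on functions, sequences, scales or points. Functions may be complex-valued.

\section{Preliminaries}\label{S2}

\subsection{Jacobi settings}
Let $d=1$, $\al,\be>-1$, and
\[
d\mu_{\al,\be}=W(\te)\,d\te,\qquad W(\te)=\Big(\sin\frac\te2\Big)^{2\al+1}\Big(\cos\frac\te2\Big)^{2\be+1},\qquad \te\in(0,\pi).
\]
The function $\cP_k=\cP_k^{\al,\be}$ is the positive multiple of the Jacobi polynomial $P_k^{\al,\be}(\cos\te)$ with unit norm in $L^2(\mu_{\al,\be})$. With $\eta=(\al+\be+1)/2$ and $\la_k=\sqrt{k(k+2\eta)}$ we have $-W^{-1}(W\cP_k')'=\la_k^2\cP_k$. Note that $\la_0=0$, $\la_k\simeq k$ and $|\la_k-k|\lesssim1$. Also $\cP_k^{\al,\be}(\pi-\te)=(-1)^k\cP_k^{\be,\al}(\te)$. We use the following classical facts, see \cite[(4.1.1), (4.21.7), (7.32.5), (8.21.18)]{Sz}:
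\begin{gather}
\cP_k(0)\simeq(k+1)^{\al+1/2},\qquad \cP_k'(\te)=-\tfrac12\la_k\sin\te\,\cP_{k-1}^{\al+1,\be+1}(\te),\label{basic}\\
|\cP_k(\te)|\lesssim\big(\te+\tfrac1{k+1}\big)^{-\al-1/2}\big(\pi-\te+\tfrac1{k+1}\big)^{-\be-1/2},\label{Pbound}\\
W(\te)^{1/2}\cP_k(\te)=\sqrt{2/\pi}\,\cos\big((k+\eta)\te-\tfrac{(2\al+1)\pi}4\big)+O(1/k).\label{Darboux}
\end{gather}
The last formula is uniform on compact subsets of $(0,\pi)$.

To handle all the settings together, take $\xi,\zeta\ge0$ and put
\[
\va_k=h\,\cP_k^{\al+\xi,\be+\zeta},\qquad h(\te)=\Big(\sin\frac\te2\Big)^{\xi}\Big(\cos\frac\te2\Big)^{\zeta}.
\]
This is an orthonormal basis of $L^2(\mu)$, $\mu=\mu_{\al,\be}$, and we call it a \emph{basic system}. Its exponent $\ga$ is computed by \eqref{gamma} from the parameters of the measure, and its numbers $\la_k$ are those of $\cP_k^{\al+\xi,\be+\zeta}$. The choice $\xi=\zeta=0$ gives the polynomials. The choice $\xi=\zeta=1$ gives functions denoted by $Q_k^{\al,\be}$. If $\al=\be=-1/2$, then $\mu$ is Lebesgue measure, $\ga=0$, and $\va_k$ is the Jacobi function $\phi_k^{\xi-1/2,\zeta-1/2}$.

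By \eqref{Pbound} and \eqref{Darboux}, for $k\in\NN$ and any fixed $q>0$,
\begin{gather}
|\va_k(\te)|\lesssim\frac{\te^\xi(\pi-\te)^\zeta}{(\te+\frac1{k+1})^{\al+\xi+1/2}(\pi-\te+\frac1{k+1})^{\be+\zeta+1/2}}\lesssim(k+1)^\ga,\label{bound}\\
\int_{\pi/3}^{\pi/2}|\va_k(x)|^q\,dx\gtrsim1.\label{average}
\end{gather}
Let $I(x,r)=\{\te\in(0,\pi):|\te-x|\le r\}$ for $x\in[0,\pi]$. The measure $\mu$ is doubling, and
\begin{equation}\label{measure}
\mu(I(x,r))\simeq r(x+r)^{2\al+1}(\pi-x+r)^{2\be+1}\gtrsim r^{1+2\ga},\qquad 0<r\le1.
\end{equation}

\begin{lm}\label{Holder}
For each basic system there is $\delta>0$ such that
\[|\va_k(\te)-\va_k(\te')|\lesssim(k+1)^\ga\big((k+1)|\te-\te'|\big)^\delta.\]
\end{lm}
\begin{proof}
Choose $\delta\in(0,1]$ not exceeding those of $\xi,\zeta$ that are positive. By \eqref{basic}, $\va_k'-(h'/h)\va_k$ is $-\la_k$ times the function of index $k-1$ in the basic system with exponents $\xi+1,\zeta+1$. Also $|h'/h|\lesssim\xi/\te+\zeta/(\pi-\te)$. Thus \eqref{bound} gives
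\[|\va_k'(\te)|\lesssim(k+1)^\ga\big(k+1+(k+1)^\delta\min(\te,\pi-\te)^{\delta-1}\big).\]
Integrate this if $(k+1)|\te-\te'|\le1$, and use \eqref{bound} otherwise.
\end{proof}

Call a pair $(\al,\be)$ \emph{exceptional} if it belongs to $\{1/2,5/2,9/2,\ldots\}^2$.

\begin{lm}\label{points}
If $(\al,\be)$ is not exceptional, then there are $x,x'\in[\pi/3,\pi/2]$ such that $|\cP_k(x)+\mathrm{i}\cP_k(x')|\simeq1$ for all $k\in\NN$.
\end{lm}
\begin{proof}
Let $\tau=(2\al+3)/4$. At $\te=\pi/r$, $r\in\{2,3\}$, the cosine in \eqref{Darboux} is periodic in $k$, and it can vanish only if $\eta-r\tau\in\ZZ$. If this happens for both $r$, then $\tau,\eta\in\ZZ$, which means that $(\al,\be)$ is exceptional. So one of the points $x=\pi/2,\pi/3$ satisfies $|\cP_k(x)|\simeq1$ for large $k$. Take for $x'$ a point that is not a zero of any $\cP_k$.
\end{proof}

For $d\geq1$ we take tensor products of basic systems and of their measures, keeping the symbols $\va_n$ and $\mu$. We set
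\[J=\{i:\ga_i>0\},\qquad D_i=1+2\ga_i,\qquad D=D_1+\ldots+D_d.\]

\subsection{Symmetrized Jacobi settings}
These systems live on $(-\pi,\pi)^d$, with the measure extended evenly in each variable. For $\sigma\in\{0,1\}^d$ and $n\in\NN^d$,
\begin{equation}\label{symdef}
\tilde\va_{2n+\sigma}(\te)=2^{-d/2}\prod_{i=1}^d(\operatorname{sgn}\te_i)^{\sigma_i}\va^{(i)}_{n_i}(|\te_i|).
\end{equation}
For the symmetrized polynomials, $\va^{(i)}_k$ is $\cP_k^{\al_i,\be_i}$ if $\sigma_i=0$ and $Q_k^{\al_i,\be_i}$ if $\sigma_i=1$. For the symmetrized functions, $\va_k^{(i)}=\phi_k^{\al_i+\sigma_i,\be_i+\sigma_i}$, where $\al_i,\be_i\ge-1/2$. The odd factors vanish at $0$, so Lemma \ref{Holder} remains true for each factor on $(-\pi,\pi)$.

\subsection{Hardy spaces}
Let $X$ be $(0,\pi)^d$ or $(-\pi,\pi)^d$, and let $B(x,r)=\{\te\in X:|\te-x|_\infty\le r\}$ for $x\in\overline X$. As in \cite{P1}, $H^1$ is the atomic space of Coifman and Weiss \cite{CW}. Its atoms are the constant $\mu(X)^{-1}$ and the functions $a$ supported in some $B=B(x,r)$ with $\int a\,d\mu=0$ and $\|a\|_2\le\mu(B)^{-1/2}$. By doubling, cubes and Euclidean balls give equivalent norms. If $G$ is supported in $B=B(x,2^{-j})$, $j\in\NN$, then
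\begin{equation}\label{almostatom}
\|G\|_{H^1}\lesssim\mu(B)^{1/2}\|G\|_2+(j+1)\Big|\int G\,d\mu\Big|.
\end{equation}
Indeed, let $u_s$ be the indicator of $B(x,2^{s-j})$ divided by its measure. Then $G-(\int G\,d\mu)u_0$ is a multiple of an atom, each $u_s-u_{s+1}$ is a bounded multiple of an atom, and $u_{j+3}$ is the constant atom.

Exponents $p\ne1$ occur only in the polynomial setting. For $p>1$ we put $H^p=L^p(\mu)$. For $p<1$ we use the atomic space associated with the self-adjoint Jacobi operator $\cL$, given by $\cL\cP_n=\Lambda_n\cP_n$, where $\Lambda_n=\sum_i\la_{n_i}^2\simeq|n|^2$. Fix an integer $M>D/(2p)$. A \emph{$p$-atom} is either a function with $\|a\|_\infty\le\mu(X)^{-1/p}$, or a function $a=\cL^Mg$, $g\in\operatorname{Dom}\cL^M$, such that for some $B=B(x,r)$
\[
\operatorname{supp}\cL^kg\subset B,\qquad\|\cL^kg\|_\infty\le r^{2(M-k)}\mu(B)^{-1/p},\qquad 0\le k\le M.
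\]
The space $H^p$ consists of the sums $\sum t_sa_s$ of $p$-atoms with $\sum|t_s|^p<\infty$, and $\|f\|_{H^p}^p=\inf\sum|t_s|^p$. The sums converge coefficientwise. These are the atoms of \cite{DKKP}, where the atomic space is identified with the one defined by the heat maximal function. We do not use that identification, and our results hold for every choice of $M$.

\subsection{Sequence spaces}
For $j\in\NN$ and $m\in\NN^d$ consider the dyadic cubes and shells
\[
R_{j,m}=\{n:2^jm_i\le n_i<2^j(m_i+1)\text{ for all }i\},\qquad S_j=\{n:2^j\le|n|_\infty<2^{j+1}\}.
\]
For $O\subset\{1,\ldots,d\}$ and $l\in\NN^O$ let $\Omega_l=\{n\neq0:\ell(n_i)=l_i\text{ for }i\in O\}$. When $O=\{1,\ldots,d\}$ we call these sets boxes.

For $p\ne1$ the space $\cS^p$ is defined by
\[
\|c\|_{\cS^p}^p=\sum_\Omega\omega(\Omega)^{p-1}\max_{n\in\Omega}|c_n|^p,\qquad\omega(\Omega)=\sum_{n\in\Omega}\kappa(n)^2,
\]
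where $\Omega$ runs over the shells if $p<1$ and over the boxes if $p>1$. Note that $\omega(S_j)\simeq2^{jD}$, and $\omega(\Omega_l)\simeq\prod_i2^{l_iD_i}$ for a box.

For $p=1$ let
\[
\cK=\{m\in\NN^d\setminus\{0\}:m_i\le1\text{ for }i\in J\},\qquad\cD_j=\{R_{j,m}:m\in\cK\},\qquad\cD=\bigcup_{j\in\NN}\cD_j.
\]
For a non-negative family $b=(b_R)_{R\in\cD}$ put $\|b\|=\sum_j\big(\sum_{R\in\cD_j}b_R^2\big)^{1/2}$, and define $\cS^1$ by
\[
\|c\|_{\cS^1}=\inf\Big\{\|b\|:|c_n|\le\sum_{R\in\cD,\,R\ni n}b_R\text{ for all }n\ne0\Big\}.
\]
The shell $S_j$ is a union of $2^d-1$ cubes from $\cD_j$, and every cube from $\cD$ lies in a shell. If all $\ga_i$ are positive, then $\|c\|_{\cS^1}\simeq\sum_j\max_{S_j}|c_n|$. For $p\le1$ the functional $\|\cdot\|_{\cS^p}^p$ is countably subadditive.

\begin{lm}\label{criterion}
Fix $\delta>0$. Suppose that for some $j\in\NN$
\[
\sum_{m\ne0}\kappa(m)\max_{n\in R_{j,m}}|c_n|^2\le1,\qquad|c_n|\le(2^{-j}|n|_\infty)^\delta\quad\text{for } n\ne0.
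\]
Then $\|c\|_{\cS^1}\lesssim1$.
\end{lm}
\begin{proof}
The part of $c$ on $S_{j'}$, $j'<j$, has norm $\lesssim2^{(j'-j)\delta}$, and these norms are summable. For $m\ne0$ let $s(m)$ be the least $s\in\NN$ with $m_i<2^{s+1}$ for all $i\in J$. If $s(m)=s$, then $R_{j,m}$ lies in a cube from $\cD_{j+s}$. Moreover $\kappa(m)\ge2^{s\ga_*}$, where $\ga_*=\min_{i\in J}\ga_i$ (if $J=\emptyset$, only $s=0$ occurs). For $R\in\cD_{j+s}$ let $b_R$ be the maximum of $|c_n|$ over the cubes $R_{j,m}\subset R$ with $s(m)=s$. Then $\sum_{R\in\cD_{j+s}}b_R^2\le2^{-s\ga_*}$. So $\|b\|\lesssim1$, and $b$ majorizes $c$ outside $R_{j,0}$.
\end{proof}

For $v\ge0$ and $0<q<\infty$ put
\[A_{p,q}(v)=\sup\Big\{\sum_nv_n|c_n|^q:\|c\|_{\cS^p}\le1\Big\}.\]
Let $s(p,q)=\infty$ if $q\ge p$, and $s(p,q)=p/(p-q)$ if $q<p$.

\begin{lm}\label{explicit}
If $p\ne1$, then $A_{p,q}(v)=\big\|\big(\omega(\Omega)^{q/p-q}v(\Omega)\big)_\Omega\big\|_{\ell^{s(p,q)}}$, with $\Omega$ as in the definition of $\cS^p$. Moreover,
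\[
A_{1,q}(v)\simeq
\begin{cases}
\sup_jv(S_j),&q\ge2,\\[4pt]
\sup_j\Big(\sum_{R\in\cD_j}v(R)^{\frac2{2-q}}\Big)^{\frac{2-q}2},&1\le q<2,\\[6pt]
\sup_t\Big(\sum_nv_nV_t(n)^{\frac q{2-q}}\Big)^{\frac{2-q}2},&0<q<1.
\end{cases}
\]
Here $t=(t_j)_{j\in\NN}$ runs over non-negative sequences with sum $1$, and $V_t(n)=\sum_jt_j\sum_{R\in\cD_j,\,R\ni n}v(R)$.
\end{lm}
\begin{proof}
For $p\ne1$ this is H\"older's inequality and its converse. For $p=1$ and $q\ge1$, Minkowski's inequality reduces the supremum to families $b$ supported in a single $\cD_j$. It then equals $\sup_j\|(v(R))_{R\in\cD_j}\|_{\ell^{s(2,q)}}$, as claimed.

Let $q<1$ and $r=q/(2-q)\in(0,1)$. By monotone convergence we may assume that $v$ is finitely supported. Write $t_R=t_j$ for $R\in\cD_j$, and $F(n)=\sum_{R\ni n}b_R$. Indices with $v_n=0$ and cubes with $t_Rv(R)=0$ are omitted below.

Given $b$ with $\|b\|=1$, take $t_j=(\sum_{R\in\cD_j}b_R^2)^{1/2}$. The Cauchy--Schwarz inequality gives $F(n)^2\le V_t(n)\sum_{R\ni n}b_R^2/(t_Rv(R))$. Hence $\sum_nv_nF(n)^2/V_t(n)\le\sum_Rb_R^2/t_R\le1$. H\"older's inequality now yields $\sum_nv_nF(n)^q\le(\sum_nv_nV_t(n)^r)^{(2-q)/2}$.

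Conversely, given $t$, let $T=\sum_nv_nV_t(n)^r$ and
\[
V(R)=\sum_{R'\in\cD,\,R'\supset R}t_{R'}v(R'),\qquad b_R=t_Rv(R)V(R)^{(r-1)/2}.
\]
Since $V(R)\le V_t(n)$ for $n\in R$, we get $F(n)^q\ge V_t(n)^{q(r+1)/2}=V_t(n)^r$. The cubes containing $n$ form a chain, along which $V(R)$ has increments $t_Rv(R)$. Comparison with $\int_0^{V_t(n)}y^{r-1}dy$ gives
\[
\|b\|^2\le\sum_R\frac{b_R^2}{t_R}=\sum_nv_n\sum_{R\ni n}t_Rv(R)V(R)^{r-1}\le\frac Tr.
\]
Thus $T\le A_{1,q}(v)(T/r)^{q/2}$, which is the required lower bound.
\end{proof}

\section{Jacobi polynomial setting}\label{S3}

The auxiliary results of this section are proved for all basic systems, because we need them again later. We start with a cut-off function that almost preserves frequencies.

\begin{lm}\label{cutoff}
For each basic system there is $L\in\NN$ with the following property. Let $N=2^j$, $x\in[0,\pi]$ and $I=I(x,1/N)$. There is a function $\chi\geq0$ such that $\chi\gtrsim1$ on $I$, each $\chi\va_k$ lies in the span of $\{\va_{k'}:|k-k'|\le LN\}$, and
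\begin{gather}
\int\chi(\te)^2(1+N|\te-x|)^{2+2\ga}\,d\mu(\te)\lesssim\mu(I),\label{chi1}\\
\|\chi\va_k\|_2\lesssim\mu(I)^{1/2}\min(k+1,N)^\ga.\label{chi2}
\end{gather}
\end{lm}
\begin{proof}
Let $F(y)=\big(\frac{\sin(Ny/2)}{N\sin(y/2)}\big)^2$ and $\chi(\te)=F(\te-x)^L+F(\te+x)^L$. This is a polynomial in $\cos\te$ of degree at most $LN$, so the three-term recurrence gives the claim about the span. Clearly $\chi\gtrsim1$ on $I$, and $\chi(\te)\lesssim(1+N|\te-x|)^{-2L}$ on $(0,\pi)$. By doubling, \eqref{chi1} holds for large $L$. Together with \eqref{bound} it gives \eqref{chi2} for $k<N$.

For $k\ge N$ let $\ve=\max(0,-2\al-1,-2\be-1)<1$. By \eqref{bound},
\[\va_k(\te)^2W(\te)\lesssim1+(N\te)^{-\ve}+(N(\pi-\te))^{-\ve}.\]
The integral of the right-hand side over any interval of length $1/N$ is $O(1/N)$. Hence $\|\chi\va_k\|_2^2\lesssim1/N\lesssim\mu(I)N^{2\ga}$ by \eqref{measure}.
\end{proof}

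\begin{prop}\label{upper}
Let $\{\va_n\}$ be a tensor product of basic systems. Suppose that $g$ is supported in $B=B(x,2^{-j})$, $j\in\NN$, and $\|g\|_2\le\mu(B)^{-1/2}$. Then $c_n=\ip g{\va_n}/\kappa(n)$ satisfies
\begin{equation}\label{Bessel}
\sum_{m\in\NN^d}\kappa(m)^2\max_{n\in R_{j,m}}|c_n|^2\lesssim1.
\end{equation}
Moreover, $\|(\ip f{\va_n}/\kappa(n))_n\|_{\cS^1}\lesssim\|f\|_{H^1}$ for $f\in H^1((0,\pi)^d,\mu)$.
\end{prop}
\begin{proof}
Let $N=2^j$, and let $\chi$ be the tensor product of the functions from Lemma \ref{cutoff}, with a common $L$. Choose $n(m)\in R_{j,m}$ where the maximum is attained, and put $e_m=\chi\va_{n(m)}$. Then $e_m\perp e_{m'}$ whenever $|m-m'|_\infty>2L+1$, and $\ip g{\va_{n(m)}}=\ip{g/\chi}{e_m}$. Bessel's inequality, applied in each residue class of $m$ modulo $2L+2$, gives
\begin{equation}\label{Bessel0}
\sum_m\frac{|\ip g{\va_{n(m)}}|^2}{\|e_m\|_2^2}\lesssim\|g/\chi\|_2^2\lesssim\mu(B)^{-1}.
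\end{equation}
For $n\in R_{j,m}$ we have $\min(n_i+1,N)\simeq(n_i+1)/(m_i+1)$. So \eqref{chi2} gives $\|e_m\|_2\lesssim\mu(B)^{1/2}\kappa(n(m))/\kappa(m)$, and \eqref{Bessel} follows.

It suffices to prove the second claim for atoms. An atom of radius at most $1$ is a bounded multiple of a function $g$ as above, with $\int g\,d\mu=0$. Since $\|g\|_1\le1$, Lemma \ref{Holder} yields
\begin{equation}\label{low}
|c_n|=\frac{|\ip g{\va_n-\va_n(x)}|}{\kappa(n)}\lesssim(2^{-j}|n|_\infty)^\delta,\qquad n\ne0,
\end{equation}
for some $\delta>0$. The remaining atoms are bounded in $L^2$. For them \eqref{Bessel} and \eqref{low} hold with $j=0$ by Parseval's identity. In both cases Lemma \ref{criterion} applies.
\end{proof}

We turn to the construction of majorants. In one variable, a \emph{family of packets at} $x\in[0,\pi]$ is a family of real functions $g_{j,m}$, $j,m\in\NN$, with $m\le1$ if $\ga>0$, such that uniformly in $j$:
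\begin{itemize}
\item[(G1)] $g_{j,m}$ is supported in $I(x,2^{-j})$;
\item[(G2)] $\|\sum_mb_mg_{j,m}\|_2^2\lesssim\mu(I(x,2^{-j}))^{-1}\sum_m|b_m|^2$ for all scalars $b_m$;
\item[(G3)] all $g_{j,m}$ with $m\ge1$ are orthogonal to a function $u$ satisfying $|u(\te)-1|\lesssim|\te-x|$.
\end{itemize}

\begin{lm}\label{packets}
Let $g^{(i)}_{j,m}$ be a family of packets at $x_i$ in the $i$-th variable, $1\le i\le d$. Then
\begin{equation}\label{synthesis}
f(\te)=\sum_{j\in\NN}\sum_{m\in\cK}b_{R_{j,m}}\prod_{i=1}^dg^{(i)}_{j,m_i}(\te_i)
\end{equation}
satisfies $\|f\|_{H^1}\lesssim\|b\|$.
\end{lm}
\begin{proof}
Fix $j$ and $i$. Let $G$ be the sum of the terms of level $j$ in which $m_i$ is the first non-zero coordinate of $m$. It is supported in $B=B(x,2^{-j})$. Condition (G2) bounds an operator between Hilbert spaces, so it passes to tensor products. Thus $\mu(B)^{1/2}\|G\|_2\lesssim(\sum_{R\in\cD_j}b_R^2)^{1/2}$. By (G3), with the function $u$ of the $i$-th family,
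\[\Big|\int G\,d\mu\Big|=\Big|\int G(\te)(1-u(\te_i))\,d\mu(\te)\Big|\lesssim2^{-j}\mu(B)^{1/2}\|G\|_2.\]
Apply \eqref{almostatom} and sum over $i$ and $j$.
\end{proof}

Fix an even Schwartz function $\psi$ with $\operatorname{supp}\hat\psi\subset[-1/2,1/2]$ and $0<\psi(y)<\psi(0)=1$ for $y\ne0$. For instance, let $\hat\psi(t)$ be a multiple of $(\varrho*\varrho)(t)e^{-t^2}$, where $\varrho\geq0$ is an even smooth bump supported in $[-1/4,1/4]$. Put
\[
\Phi_0=\psi,\qquad\Phi_m(y)=(1-\psi(y))\big(\psi(y-m)+\psi(y+m)\big),\quad m\ge1.
\]
These functions are even and non-negative, $\operatorname{supp}\hat\Phi_m\subset[-1,1]$, and $\Phi_m(0)=0$ for $m\ge1$. Since $\la_k\simeq k$ and $|\la_k-k|\lesssim1$, for every fixed $K>0$ we have
\begin{equation}\label{Phi}
\one_{\{2^jm\le k<2^j(m+1)\}}\lesssim\Phi_m(2^{-j}\la_k)\lesssim(1+|2^{-j}k-m|)^{-K}.
\end{equation}

If $\ga=0$, we call all points of $[\pi/3,\pi/2]$ \emph{admissible}. If $\ga>0$ and $\xi=\zeta=0$, the admissible point is $0$ when $\al\ge\be$ and $\pi$ otherwise. At an admissible point, $\mu(I(x,r))\simeq r^{1+2\ga}$ for $r\le1$. A point of $[0,\pi]^d$ is admissible if all its coordinates are.

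\begin{lm}\label{concrete}
Uniformly in admissible $x$, the functions
\[g^x_{j,m}(\te)=\sum_{k\in\NN}\Phi_m(2^{-j}\la_k)\va_k(x)\va_k(\te)\]
form a family of packets at $x$, and $|g_{j,0}^x|\lesssim2^{j(1+2\ga)}$.
\end{lm}
\begin{proof}
Condition (G1) follows from Lemma \ref{speed}, applied with the parameters $\al+\xi,\be+\zeta$. Condition (G3) holds with $u=\va_0/\va_0(x)$, because $\Phi_m(\la_0)=0$ for $m\geq1$. For (G2) we use Parseval's identity, \eqref{bound} and \eqref{Phi}. If $\ga=0$, the matrix $\Phi_m(2^{-j}\la_k)$ has sums $O(1)$ over $m$ and $O(2^j)$ over $k$, so Schur's test applies. If $\ga>0$, then $m\le1$, and it is enough to note that $\sum_k(k+1)^{2\ga}(1+2^{-j}k)^{-K}\lesssim2^{j(1+2\ga)}$ for large $K$. The same sum gives the pointwise bound.
\end{proof}

Let $x\in[0,\pi]^d$ be admissible, and let $f^x$ be the function \eqref{synthesis} built from these packets. By \eqref{Phi} and Lemma \ref{packets},
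\begin{equation}\label{fx}
\|f^x\|_{H^1}\lesssim\|b\|,\qquad\ip{f^x}{\va_n}=\Psi(n)\va_n(x),\qquad\Psi(n)\gtrsim\sum_{R\ni n}b_R,
\end{equation}
where $\Psi(n)=\sum_{j}\sum_{m\in\cK}b_{R_{j,m}}\prod_i\Phi_{m_i}(2^{-j}\la_{n_i})$ does not depend on $x$.

\begin{thm}\label{main}
Let $d\geq1$, $\al,\be\in(-1,\infty)^d$ and $p_0=\min_i(1+2\ga_i)/(1+\ga_i)$. Assume that $0<p\le1$ or $1<p<p_0$, and write $H^p=H^p((0,\pi)^d,\mu_{\al,\be})$.
\begin{itemize}
\item[(a)] Every $f\in H^p$ satisfies $\big\|\big(\ip f{\cP_n^{\al,\be}}/\kappa(n)\big)_n\big\|_{\cS^p}\lesssim\|f\|_{H^p}$.
\item[(b)] For every $c\in\cS^p$ there is $f\in H^p$ such that $\|f\|_{H^p}\lesssim\|c\|_{\cS^p}$ and
\[|\ip f{\cP_n^{\al,\be}}|\ge\kappa(n)|c_n|\qquad\text{for all }n\ne0.\]
\end{itemize}
The range of $p$ is sharp: \textup{(a)} fails whenever $1<p<\infty$ and $p\ge p_0$.
\end{thm}

\begin{proof}
We first make a reduction for (b). If $i\in J$, then $|\cP_k^{\al_i,\be_i}(x_i)|\simeq(k+1)^{\ga_i}$ at the admissible point, by \eqref{basic}. If $i\notin J$, then $\al_i,\be_i\le-1/2$ and Lemma \ref{points} applies. Taking products, we obtain a finite set $Y$ of admissible points and unimodular numbers $z_x$ such that
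\begin{equation}\label{Y}
\Big|\sum_{x\in Y}z_x\cP_n(x)\Big|\simeq\kappa(n),\qquad n\in\NN^d.
\end{equation}
So it suffices to find a sequence $\Psi(n)\gtrsim|c_n|$ and, for each $x\in Y$, an element $f^x$ with $\|f^x\|_{H^p}\lesssim\|c\|_{\cS^p}$ and $\ip{f^x}{\cP_n}=\Psi(n)\cP_n(x)$. A constant multiple of $\sum_{x\in Y}z_xf^x$ then satisfies (b).

\smallskip
\emph{The case $p=1$.} Part (a) is contained in Proposition \ref{upper}, and (b) follows from \eqref{fx}.

\smallskip
\emph{The case $p<1$.} It is enough to prove (a) for atoms. Let $a=\cL^Mg$ be a $p$-atom of radius $r\le1$, and $c_n=\ip a{\cP_n}/\kappa(n)$. By \eqref{bound} and \eqref{measure},
\[|c_n|\lesssim\min(\|a\|_1,\Lambda_n^M\|g\|_1)\lesssim r^{-D(1/p-1)}\min\big(1,(r|n|)^{2M}\big).\]
Since $2Mp>D(1-p)>0$, we get
\[\|c\|_{\cS^p}^p\lesssim\sum_j(2^jr)^{-D(1-p)}\min\big(1,(2^jr)^{2Mp}\big)\lesssim1.\]
The other atoms are uniformly bounded. For them $|c_n|\lesssim1$, which again gives $\|c\|_{\cS^p}\lesssim1$.

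For (b) let $G_j(\te)=\prod_ig_{j,0}^{x_i}(\te_i)$. The function $\cL^kG_j$ is a finite sum of tensor products of kernels with multipliers $y^{2k_i}\psi(2^{-j}y)$. By Lemma \ref{speed} it is supported in $B(x,2^{-j})$, a cube of measure $\simeq2^{-jD}$. By \eqref{bound} and \eqref{Phi}, $\|\cL^kG_j\|_\infty\lesssim2^{j(2k+D)}$ for $k\le M$. Hence $a_j=2^{jD(1/p-1)-2jM}\cL^MG_j$ is a bounded multiple of a $p$-atom. Put
\[f^x=\sum_j2^{-jD(1/p-1)}\Big(\max_{S_j}|c_n|\Big)a_j.\]
Then $\|f^x\|_{H^p}\lesssim\|c\|_{\cS^p}$, and $f^x$ has the required form with
\[\Psi(n)=\sum_j\Big(\max_{n'\in S_j}|c_{n'}|\Big)(4^{-j}\Lambda_n)^M\prod_i\psi(2^{-j}\la_{n_i}).\]
All terms are non-negative, and the one with $n\in S_j$ is $\gtrsim|c_n|$.

\smallskip
\emph{The case $1<p<p_0$.} Now all $\ga_i$ are positive and $p'>2$. Tensor products of bounded positive operators between $L^p$ spaces are bounded, by Fubini's theorem. So we first work in one variable, where $D=1+2\ga$. The assumption on $p$ says that $e=\ga-D/p'>0$.

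By \eqref{Pbound}, for $\ell(k)=l$ we have
\[|\cP_k(\te)|\lesssim K_l(\te):=(\te+2^{-l})^{-\al-1/2}(\pi-\te+2^{-l})^{-\be-1/2}.\]
We claim that $Tf(l)=2^{-le}\int fK_l\,d\mu$ is bounded from $L^p(\mu)$ to $\ell^p$. Let $\ga'=\al+1/2\le\ga$, $D'=1+2\ga'>0$ and $e'=\ga'-D'/p'$. Then $e'\le e$, because $p'>2$. On the interval $I_s=(2^{-s-2}\pi,2^{-s-1}\pi]$, $s\in\NN$, we have $K_l\simeq2^{\ga'\min(s,l)}$, and $\mu(I_s)\simeq2^{-sD'}$. H\"older's inequality gives
\begin{align*}
2^{-le}\int_{I_s}|f|K_l\,d\mu&\lesssim2^{-le+e'\min(s,l)-(s-l)_+D'/p'}\|f\|_{L^p(I_s,\mu)}\\
&\le2^{-(l-s)_+e-(s-l)_+D'/p'}\|f\|_{L^p(I_s,\mu)}.
\end{align*}
The interval $(\pi/2,\pi)$ is treated in the same way, with $\be$ in place of $\al$. The claim now follows from Young's inequality. On a box $\Omega_l$ we have
\[\omega(\Omega_l)^{1/p'}|\ip f{\cP_n}|/\kappa(n)\lesssim(T_1\otimes\ldots\otimes T_d)|f|(l),\]
where $T_i$ is the operator $T$ in the $i$-th variable. This proves (a).

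For (b), consider in one variable $Ut=\sum_lt_l2^{lD/p}\one_{I(x,2^{-l})}$, where $x$ is the admissible point. It is bounded from $\ell^p$ to $L^p(\mu)$, since
\[\|Ut\|_p^p\lesssim\sum_{s\in\NN}\Big(\sum_{l\le s}2^{-(s-l)D/p}|t_l|\Big)^p\lesssim\|t\|_{\ell^p}^p.\]
Put
\[f^x(\te)=\sum_{l\in\NN^d}\Big(\max_{\Omega_l}|c_n|\Big)\prod_ig^{x_i}_{l_i,0}(\te_i).\]
By Lemma \ref{concrete}, $|f^x|\lesssim(U_1\otimes\ldots\otimes U_d)t$ with $t_l=\omega(\Omega_l)^{1/p'}\max_{\Omega_l}|c_n|$. Hence $\|f^x\|_p\lesssim\|c\|_{\cS^p}$. The corresponding sequence $\Psi$ is a sum of non-negative terms. The term with $n\in\Omega_l$ is at least $|c_n|\prod_i\psi(2^{-l_i}\la_{n_i})\gtrsim|c_n|$.

\smallskip
\emph{Sharpness of the range.} Let $p>1$, $p\ge p_0$, and choose $i$ with $e_i=\ga_i-D_i/p'\le0$. Apply (a) to functions of $\te_i$ alone. By duality it gives $\|\cP_k^{\al_i,\be_i}\|_{p'}\lesssim k^{e_i}$ for $k\geq1$. For $e_i<0$ this contradicts \eqref{average}. If $e_i=0$, then $\ga_i>0$, and we may assume that $\ga_i=\al_i+1/2$. By \eqref{Darboux}, for every $\ve>0$,
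\[\liminf_{k\to\infty}\|\cP_k^{\al_i,\be_i}\|_{p'}^{p'}\gtrsim\int_\ve^{\pi/2}\te^{2\ga_i-p'\ga_i}\,d\te=\int_\ve^{\pi/2}\frac{d\te}\te,\]
with a constant independent of $\ve$. This is again a contradiction.
\end{proof}

\begin{thm}\label{weights}
Let $\al,\be,p$ be as in Theorem \ref{main}, $0<q<\infty$, $w_n\ge0$ and $v_n=w_n\kappa(n)^q$. The best constant $C$ in
\begin{equation}\label{weighted}
\sum_{n\ne0}w_n|\ip f{\cP_n^{\al,\be}}|^q\le C\|f\|_{H^p}^q
\end{equation}
is comparable with the quantity $A_{p,q}(v)$ computed in Lemma \ref{explicit}. In particular, let
\[E_{p,q}=d+q(\ga_1+\ldots+\ga_d)+qD(1/p-1).\]
Then \eqref{weighted} holds for $w_n=(|n|+1)^{-E}$ if and only if $E>E_{p,q}$, or $E=E_{p,q}$ and $q\ge p$.
\end{thm}
\begin{proof}
The first claim is immediate from Theorem \ref{main}. For the power weight, $v(S_j)\simeq2^{j(E_{1,q}-E)}$, which settles the case $p<1$. For $p>1$ we have
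\[\omega(\Omega_l)^{q/p-q}v(\Omega_l)\simeq2^{-E|l|_\infty}\prod_i2^{l_i(1+qe_i)},\]
where $e_i=\ga_i-D_i/p'>0$ and $\sum_i(1+qe_i)=E_{p,q}$. This gives the claim for $p>1$.

Let $p=1$. Necessity follows by testing on sequences that are constant on shells. If $E>E_{1,q}$, then $\sum_nv_n<\infty$, which suffices because $|c_n|\le\|c\|_{\cS^1}$. If $E=E_{1,q}$ and $q\ge1$, then $v(R_{j,m})\lesssim|m|^{-d}$, and Lemma \ref{explicit} applies.
\end{proof}

\begin{rem*}
The case $p=q=1$ with a power weight is \eqref{Hardy} and its sharpness. For $d\ge2$ and $0<\ve<1$, Theorem \ref{weights} also gives the stronger inequality
\[\sum_{n\ne0}\frac{|\ip f{\cP_n^{\al,\be}}|}{|n|^{d\ve}\prod_i(n_i+1)^{\ga_i+1-\ve}}\lesssim\|f\|_{H^1}.\]
Indeed, in this case $v(R_{j,m})\lesssim\prod_i(m_i+1)^{-1}$.
\end{rem*}

The $L^1$ theorem of \cite{P1} has a similar refinement.

\begin{thm}\label{L1}
Let $\al,\be\in(-1,\infty)^d$. There is $f\in L^1(\mu_{\al,\be})$ with $|\ip f{\cP_n^{\al,\be}}|\ge\kappa(n)|c_n|$ for all $n\neq0$ if and only if $c_n\to0$. The inequality \eqref{weighted} holds with $L^1$ in place of $H^p$ if and only if $\sum_nv_n<\infty$.
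\end{thm}
\begin{proof}
By \eqref{bound}, $|\ip f{\cP_n}|\lesssim\kappa(n)\|f\|_1$. Since the span of the $\cP_n$ is dense in $L^1$, we also have $\ip f{\cP_n}=o(\kappa(n))$.

Conversely, let $|c_n|\le1$ and $c_n\to0$. Choose $j_0<j_1<\ldots$ so that $|c_n|\le2^{-s-1}$ for $|n|_\infty\ge2^{j_s}$. The functions $G_j=\prod_ig^{x_i}_{j,0}$ are bounded in $L^1$ by (G1) and (G2). Hence so is $f^x=\sum_s2^{-s}G_{j_s}$. Its coefficients are $\Psi(n)\cP_n(x)$, with $\Psi$ independent of $x$. Taking the least $s$ with $|n|_\infty<2^{j_s}$, we get $\Psi(n)\gtrsim2^{-s}\ge|c_n|$. By \eqref{Y} we obtain a majorant of norm $O(1)$. This proves the first claim. The second follows on taking for $c$ the indicators of finite sets.
\end{proof}

\section{Jacobi function setting}\label{S4}

In this section $\mu$ is Lebesgue measure. Thus all $\ga_i$ vanish, $\kappa=1$ and $\cK=\NN^d\setminus\{0\}$, whatever the type parameters of the functions are.

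\begin{thm}\label{functions}
Let $\al,\be\in[-1/2,\infty)^d$ and $H^1=H^1((0,\pi)^d)$.
\begin{itemize}
\item[(a)] We have $\|(\ip f{\phi_n^{\al,\be}})_n\|_{\cS^1}\lesssim\|f\|_{H^1}$. For $0<q<\infty$, the best constant in $\sum_{n\neq0}w_n|\ip f{\phi_n^{\al,\be}}|^q\le C\|f\|_{H^1}^q$ is comparable with $A_{1,q}(w)$.
\item[(b)] Consider the statement that for every $c\in\cS^1$ there is $f$ with $\|f\|_{H^1}\lesssim\|c\|_{\cS^1}$ and $|\ip f{\phi_n^{\al,\be}}|\ge|c_n|$ for all $n\neq0$. It is true if and only if $d=1$ or none of the pairs $(\al_i,\be_i)$ is exceptional.
\end{itemize}
\end{thm}
\begin{proof}
The upper bounds in (a) follow from Proposition \ref{upper}. For the lower bound, apply the inequality to $f^x$ from \eqref{fx}, integrate over $x\in[\pi/3,\pi/2]^d$, and use \eqref{average}.

If no pair is exceptional, Lemma \ref{points} gives \eqref{Y} for the functions $\phi_n$, with $\kappa=1$. The statement in (b) then follows from \eqref{fx}, as in Theorem \ref{main}.

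Let $d=1$ and $x=\pi/2$. By \eqref{basic} and \eqref{Darboux},
\[\phi_k'(x)=-\sqrt{2/\pi}\,k\sin\big((k+\eta)x-\tfrac{(2\al+1)\pi}4\big)+O(1).\]
The zeros of $\phi_k$ in $(0,\pi)$ are simple. Hence $|\phi_k(x)|+|\phi_k'(x)|/(k+1)\simeq1$ for all $k$. The functions $2^{-j}(m+1)^{-1}\partial_xg_{j,m}^x$ also form a family of packets. The proof is that of Lemma \ref{concrete}, since the extra factor $2^{-j}(k+1)/(m+1)\lesssim1+|2^{-j}k-m|$ is absorbed by \eqref{Phi}. Let $f_1$ be the corresponding function \eqref{synthesis}. Only $m\ge1$ occurs in it, and $2^{-j}(k+1)/(m+1)\simeq1$ for $k\in R_{j,m}$. Therefore
\[|\ip{f_1}{\phi_k}|\gtrsim\frac{|\phi_k'(x)|}{k+1}\sum_{R\ni k}b_R.\]
Both $f^x$ and $f_1$ are real, so a multiple of $f^x+\mathrm{i}f_1$ is the required majorant.

Finally, let $d\ge2$, let $(\al_1,\be_1)$ be exceptional, and suppose that the statement is true. Apply it to the indicator of $R_{j,(0,1,0,\ldots,0)}$, which has norm at most $1$. Integrate the majorant against $\phi_{2^j}(\te_2)\prod_{i>2}\phi_0(\te_i)$. We get functions $F_j$, bounded in $L^1(0,\pi)$, with $|\ip{F_j}{\phi_k^{\al_1,\be_1}}|\ge1$ for $k<2^j$. As $\phi_k^{\al_1,\be_1}\in C_0(0,\pi)$, a weak$^*$ limit point is a finite measure $\nu$ on $(0,\pi)$ with $|\int\phi_k^{\al_1,\be_1}d\nu|\ge1$ for all $k$.

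For an exceptional pair, $\eta$ is an integer and the cosine in \eqref{Darboux} equals $\pm\sin((k+\eta)\te)$. By \eqref{bound} and dominated convergence, $\liminf_k|\int\sin k\te\,d\nu|>0$. This is impossible. Indeed, fix $\ve>0$. By Wiener's theorem, the continuous part of $\nu$ contributes less than $\ve$ for a set of $k$ of density one. The contribution of the discrete part is an almost periodic sequence vanishing at $k=0$. So it is less than $\ve$ in modulus on a set with bounded gaps. These two sets have infinite intersection.
\end{proof}

\section{Symmetrized Jacobi settings}\label{S5}

When $\ga>0$, the function $Q_k=Q_k^{\al,\be}$ has size $(k+1)^\ga$ only at distance about $1/(k+1)$ from an endpoint. The next lemma expresses this fact.

\begin{lm}\label{Qlemma}
Let $\ga>0$, and let $N=2^j$, $x$, $I$, $\chi$ be as in Lemma \ref{cutoff}. There are positive numbers $\ve_l$, depending on $j$ and $x$, such that
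\[\sum_{l\in\NN}\ve_l^{1/2}\lesssim1,\qquad\|\chi Q_k\|_2\lesssim\mu(I)^{1/2}(k+1)^\ga\ve_{\ell(k)}.\]
\end{lm}
\begin{proof}
For $l>j$ take $\ve_l=2^{-(l-j)\ga}$ and use \eqref{chi2}. Let $l=\ell(k)\le j$, $\rho(\te)=\min(\te,\pi-\te)$ and $\Theta(y)=y(1+y)^{-1-\ga}$. By \eqref{bound}, and since $2^l\le N$,
\[(k+1)^{-\ga}|Q_k(\te)|\lesssim\Theta(2^l\rho(\te))\lesssim\Theta\big(2^l(\rho(\te)+1/N)\big).\]
We have $\Theta(ty)\le\max(t,1/t)^{1+\ga}\Theta(y)$. So the last expression is at most $(1+N|\te-x|)^{1+\ga}\ve_l$, where $\ve_l=\Theta(2^l(\rho(x)+1/N))$. Now apply \eqref{chi1}. The sum of $\ve_l^{1/2}$ is bounded because $\Theta(y)\le\min(y,y^{-\ga})$.
\end{proof}

Hardy's inequality for a symmetrized system splits into $2^d$ inequalities, one for each parity of the index.

\begin{thm}\label{symm}
Let $\{\tilde\va_n\}$ be the symmetrized Jacobi polynomials with $\al,\be\in(-1,\infty)^d$, or the symmetrized Jacobi functions with $\al,\be\in[-1/2,\infty)^d$; in the latter case all $\ga_i$ are $0$. Fix $\sigma\in\{0,1\}^d$ and put $O=\{i\in J:\sigma_i=1\}$. Let $0<q<\infty$, $w_n\ge0$ and $v_n=w_n\kappa(n)^q$. The best constant $C$ in
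\begin{equation}\label{symineq}
\sum_{n\ne0}w_n|\ip f{\tilde\va_{2n+\sigma}}|^q\le C\|f\|_{H^1((-\pi,\pi)^d,\,\mu)}^q
\end{equation}
is comparable with $\big\|\big(A_{1,q}(v\one_{\Omega_l})\big)_{l\in\NN^O}\big\|_{\ell^{s(1,q)}}$. For $O=\emptyset$ this quantity is $A_{1,q}(v)$.
\end{thm}
\begin{proof}
Let $\va_n$ be the tensor product of the basic systems in \eqref{symdef}, and $c_n=\ip f{\tilde\va_{2n+\sigma}}/\kappa(n)$. By H\"older's inequality, the upper bound for $C$ follows from
\begin{equation}\label{slabs}
\sum_{l\in\NN^O}\|c\one_{\Omega_l}\|_{\cS^1}\lesssim\|f\|_{H^1}.
\end{equation}
We may assume that $f$ is an atom.

Suppose first that $f$ has mean zero and radius comparable with $2^{-j}$ and at most $2^{-j}$. Let $g$ be the sum of its reflections, taken with the signs prescribed by $\sigma$ and restricted to $(0,\pi)^d$. Then $\kappa(n)c_n=2^{-d/2}\ip g{\va_n}$, and a fixed multiple of $g$ satisfies the assumptions of Proposition \ref{upper}. So \eqref{Bessel} holds. Also \eqref{low} holds, by Lemma \ref{Holder} on $(-\pi,\pi)$.

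Let $\ve_l$, $l\in\NN^O$, be the product of the numbers given by Lemma \ref{Qlemma} in the variables $i\in O$. Use \eqref{Bessel0} for those $m$ with $R_{j,m}\cap\Omega_l\neq\emptyset$, choosing $n(m)$ in this intersection. Now $\|e_m\|_2\lesssim\mu(B)^{1/2}\kappa(n(m))\ve_l$, so
\begin{equation}\label{Bessel2}
\sum_m\max_{R_{j,m}\cap\Omega_l}|c_n|^2\lesssim\ve_l^2.
\end{equation}
The remaining atoms are bounded in $L^2$. For them Parseval's identity gives \eqref{Bessel}, \eqref{low} and \eqref{Bessel2} with $j=0$ and $\ve_l=\prod_{i\in O}2^{-l_i\ga_i}$.

Taking geometric means of \eqref{Bessel2} with \eqref{Bessel} and with \eqref{low}, we obtain
\[
\sum_m\kappa(m)\max_{R_{j,m}\cap\Omega_l}|c_n|^2\lesssim\ve_l,\qquad|c_n|\lesssim\ve_l^{1/2}(2^{-j}|n|_\infty)^{\delta/2}\quad\text{for } n\in\Omega_l.
\]
By Lemma \ref{criterion}, $\|c\one_{\Omega_l}\|_{\cS^1}\lesssim\ve_l^{1/2}$. Summing over $l$ proves \eqref{slabs}.

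For the lower bound we may use test functions from $H^1((0,\pi)^d,\mu)$, because extension by zero is bounded between the two Hardy spaces. We need packets for the system $Q_k$ with $\ga>0$. By symmetry assume that $\al\ge\be$. Fix $l\in\NN$. By \eqref{basic} and \eqref{bound}, there are constants $c_0\in(0,1)$ and $K\geq1$, independent of $l$, such that with $y=c_02^{-l}$
\[K^{-1}(k+1)^{\ga+1}\te\le Q_k(\te)\le K(k+1)^{\ga+1}\te,\qquad0<\te\le2y,\quad\ell(k)=l.\]
Write $u_I=\one_I/\mu(I)$, and let $\tau=1/(4K^2)$. Define
\[g_{j,0}=u_{(y,\,y+c_02^{-j})}\quad\text{for }j\ge l,\qquad g_{l,1}=u_{(y,2y)}-u_{(\tau y,2\tau y)},\]
and let all other $g_{j,m}$ be zero. By doubling this is a family of packets at $y$, uniformly in $l$, with $u=1$ in (G3). If $\ell(k)=l$, then each non-zero packet satisfies $\ip{g_{j,m}}{Q_k}\gtrsim(k+1)^\ga$. If in addition $2^jm\le k<2^j(m+1)$ with $m\le1$, then $g_{j,m}$ is one of the non-zero packets.

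Now take finitely many families $b^l$, $l\in\NN^O$. Let $f_l^x$ be the function \eqref{synthesis} with $b=b^l$. In the variables $i\in O$ we use the packets just defined, with the parameter $l_i$. In the other variables we use those of Lemma \ref{concrete}, at admissible points $x_i$. Then $\|f^x_l\|_{H^1}\lesssim\|b^l\|$. For $n\in\Omega_l$ all terms of $\ip{f_l^x}{\va_n}$ have the same sign, and hence
\[|\ip{f_l^x}{\va_n}|\gtrsim\kappa(n)\prod_{i\notin J}|\va^{(i)}_{n_i}(x_i)|\sum_{R\ni n}b^l_R.\]

Apply \eqref{symineq} to $\sum_l\pm f_l^x$ and average over all choices of signs. For any numbers $z_l$, the average of $|\sum_l\pm z_l|^q$ is at least $\frac12\max_l|z_l|^q$. Then integrate over $x_i\in[\pi/3,\pi/2]$ for $i\notin J$, and use \eqref{average}. We obtain
\[\sum_l\sum_{n\in\Omega_l}v_n\Big(\sum_{R\ni n}b_R^l\Big)^q\lesssim C\Big(\sum_l\|b^l\|\Big)^q.\]
Optimize over each $b^l$ with $\|b^l\|=t_l$. This gives $\sum_lA_{1,q}(v\one_{\Omega_l})t_l^q\lesssim C(\sum_lt_l)^q$ for all finitely supported $t\ge0$. The converse of H\"older's inequality completes the proof.
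\end{proof}

\begin{rem*}
The criterion differs from that of Theorem \ref{weights}. Let $d=2$, $\ga_1,\ga_2>0$, $q=1$, $\sigma=(1,0)$ and $v_n=\one_{\{n_1\le n_2\}}(n_1+1)^{-1}(n_2+1)^{-1}$. Then $v(S_j\cap\Omega_l)\lesssim1$, while $v(S_j)\simeq j+1$. Thus \eqref{symineq} holds, but \eqref{weighted} with $p=1$ does not.
\end{rem*}

\appendix
\section{Finite speed of propagation}

The following fact is known in much greater generality, see \cite{CKP,DKKP}. We include the usual energy argument.

\begin{lm}\label{speed}
Let $\al,\be>-1$, and let $\Phi$ be an even Schwartz function with $\operatorname{supp}\hat\Phi\subset[-r,r]$. Then the kernel $\sum_k\Phi(\la_k)\cP_k(x)\cP_k(\te)$ vanishes for all $x,\te\in[0,\pi]$ with $|x-\te|>r$.
\end{lm}
\begin{proof}
Let $g$ be real, smooth and supported in $[\te_1,\te_2]\subset(0,\pi)$. Its coefficients decay rapidly. Hence
\[u(t,\te)=\sum_k\cos(t\la_k)\ip g{\cP_k}\cP_k(\te)\]
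is smooth up to the boundary and satisfies $Wu_{tt}=(Wu_\te)_\te$. By \eqref{basic}, $Wu_\te$ vanishes at $0$ and $\pi$. For $0\le t<\pi-\te_2$, integration by parts gives
\[\frac d{dt}\int_{\te_2+t}^\pi(u_t^2+u_\te^2)W\,d\te=-\big((u_t+u_\te)^2W\big)\big|_{\te=\te_2+t}\le0.\]
The integral vanishes at $t=0$, hence for all such $t$. It follows that $u(t,\te)=0$ for $\te>\te_2+|t|$. In the same way $u(t,\te)=0$ for $\te<\te_1-|t|$. Therefore
\[\sum_k\Phi(\la_k)\ip g{\cP_k}\cP_k=\frac1{2\pi}\int_{-r}^r\hat\Phi(t)u(t,\cdot)\,dt\]
is supported in $[\te_1-r,\te_2+r]$. Since $g$ is arbitrary and the kernel is continuous on $[0,\pi]^2$, the lemma follows.
\end{proof}

\end{document}
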